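\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Borromean rings of prescribed shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any three smooth unknots, not all of them circles, can be moved and rescaled to form the Borromean rings. There is a tame unknot, other than a circle, that forms the Borromean rings with no two circles. These results settle the form of a conjecture of Matthew Cook in which scaling is allowed.
\end{abstract}

\maketitle

\section{Introduction}

The following conjecture of Matthew Cook \cite{C} is recorded by Hugh Howards in \cite{H}, ``Forming the Borromean rings out of arbitrary polygonal unknots'':

\medskip

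\noindent{\bf Conjecture 1.1 (Cook)} {\em Given any three unknotted simple closed curves in $\R^3$, they can always be arranged to form the Borromean Rings unless they are all circles.}

\medskip

Three circles are ruled out by a result of Freedman and Skora \cite{FS}. Howards points out that the word ``arranged'' may or may not permit rescaling the individual curves. He proves the conjecture with scaling for any three polygons, and without scaling for three polygons of which two are planar. He also describes a curve, suggested by Jason Cantarella, that is a likely counterexample if scaling is forbidden but not if it is permitted.

This paper deals with the conjecture with scaling. It is {\em true\/} for curves of class $C^3$ (Theorem~\ref{smooth}) and {\em false\/} for tame curves (Theorem~\ref{example}). The counterexample is an unknot $K$, not a circle, that does not form the Borromean rings with two circles of any sizes.

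In the smooth case, the curves are first made tangent at one point, with their osculating circles on a common sphere. The terms of order three are then used to braid them near this point. Extreme points and nested scales keep the rest of the curves apart, as in Howards's proof for polygons.

The unknot $K$ is obtained from a circle by attaching many small circular petals, each by a tiny, highly twisted band. A circle that misses the bands and links a petal cannot be split from the curve. Only the bands and the corners can then be used to form the Borromean rings. These are surrounded by still smaller petals, and so on. The idea of leaving only circular arcs exposed comes from Cantarella's curve.

\section{Preliminaries and notation}

A {\em circle\/} is a round circle in $\R^3$, and a {\em ball\/} is a closed round ball. If $E$ is a ball, then $\lambda E$ is the concentric ball with $\lambda$ times the radius. Rigid motions and similarities preserve orientation. The origin is denoted by $o$, and the projection onto the $xy$-plane by $\pi$.

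Two links are {\em equivalent\/} if a homeomorphism of $S^3=\R^3\cup\{\infty\}$ takes one onto the other. An {\em unknot\/} is a curve equivalent to a circle, so every unknot is tame. Smooth curves are regular and embedded. The linking number is denoted by $\lk$. The {\em Borromean rings\/} are any link equivalent to the closure of the alternating braid $(\sigma_1\sigma_2^{-1})^3$.

A link is {\em homotopically trivial\/} if it can be deformed to a trivial link so that a component may cross itself but not another component. The following known facts are used.

\begin{enumerate}
\item[(A)] A link in $S^3$ made of round circles with pairwise linking numbers zero is trivial \cite[Lemma 3.2]{FS}. One of the components may be a line.

\item[(B)] The Borromean rings are not homotopically trivial \cite{M}.

\item[(C)] The Conway polynomial satisfies $\nabla(L_+)-\nabla(L_-)=z\nabla(L_0)$ and vanishes on split links. For a three-component link with linking numbers $l_1,l_2,l_3$, its coefficient of $z^2$ is $l_1l_2+l_2l_3+l_3l_1$ \cite{Ho}.

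\item[(D)] Suppose that two piecewise smooth unknots coincide outside the interior of a piecewise smooth 3-cell $Q\subset S^3$, and that each meets $Q$ in one properly embedded arc. Then a homeomorphism supported in $Q$ takes one onto the other. Indeed, both arcs are unknotted in $Q$, since a connected sum of knots is trivial only if both summands are \cite{R}.
\end{enumerate}

Two circles $A$ and $B$ {\em catch\/} an unknot $C$ if $A\cup B\cup C$ is a link that is not homotopically trivial, while its two-component sublinks are trivial. In that case no component is null-homotopic in the complement of the other two. By (B), circles that form the Borromean rings with $C$ catch $C$. By (A), no two circles catch a circle.

A {\em round arc\/} is an arc of a circle or of a line. An unknot is {\em piecewise circular\/} if it is a finite union of round arcs. Its {\em corners\/} are the finitely many points near which it is not a single round arc. A finite non-empty family $\mathcal E$ of balls {\em guards\/} $C$ if each of the balls meets $C$, and $A\cup B$ meets one of the balls whenever $A$ and $B$ catch $C$.

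\section{Smooth unknots}

A $C^3$ curve is in {\em standard position\/} if it is tangent to the $x$-axis at $o$. Near $o$ it is then a graph
$$(y,z)=vx^2+wx^3+o(x^3),\qquad v,w\in\R^2.$$
We write $v=(a,b)$ and denote the second coordinate of $w$ by $c$. For a curve $K_i$ these letters carry the subscript $i$.

\begin{lemma}\label{round}
Let $K$ be a $C^3$ curve in standard position with $a\ne0$. There is a $C^3$ unknot $K^*$ that coincides with $K$ near $o$, is smoothly embedded by $\pi$, and satisfies
\begin{equation}\label{near}
\bigl|(y,z)-|p|^2v\bigr|\le |p|^2\qquad\text{for all } p=(x,y,z)\in K^*.
\end{equation}
\end{lemma}

\begin{proof}
The osculating circle of $K$ at $o$ has the equation $(y,z)=|p|^2v$. It is embedded by $\pi$ because $a\neq0$. Near $o$, the curve and the circle are graphs of functions $f$ and $f_0$ that agree to second order at $0$. Let $\chi$ be a smooth function with compact support, equal to $1$ near $0$. Alter the circle by replacing $f_0$ with $f_0+\chi(x/s)(f-f_0)$. As $s\to0$, the added term tends to zero in the $C^2$ norm, and its quotient by $x^2$ tends to zero uniformly. Any small $s$ gives $K^*$.
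\end{proof}

\begin{lemma}\label{place}
Let $K_1,K_2,K_3$ be $C^3$ unknots, where $K_1$ is not a circle. They can be put in standard position by similarities, and the curves $K_i^*$ can be chosen, so that
\begin{enumerate}
\item $b_1=b_2=b_3$, $a_3<a_1<a_2$, no $a_i$ is zero, and the three points $(a_i,c_i)$ are not collinear,
\item any two of the curves $\pi(K_i^*)$ meet only at $o$,
\item if $g_1,g_2,g_3$ are rigid motions close enough to the identity and the curves $g_i(K_i^*)$ are disjoint, then $\bigcup g_i(K_i)$ is a link equivalent to $\bigcup g_i(K_i^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a point of $K_1$ where the curvature is positive and either its derivative or the torsion is not zero. Otherwise a component of the set of positive curvature would be a circular arc, and by continuity of the curvature it would be all of $K_1$. Put $K_1$ in standard position at such a point. Then $v_1\neq0$ and $w_1\ne0$. After a rotation about the $x$-axis, $a_1\ne0$ and $c_1\ne0$. Let $b=b_1$.

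Fix $K_1^*$. Let $U_1$ be a small ball centered at $o$ in which $K_1$ and $K_1^*$ coincide and form one arc transverse to $\partial U_1$. We may assume that $|y|\le mx^2$ on $\pi(K_1^*)\cap\pi(U_1)$ for some $m>|a_1|$.

Now treat $i=2$ and then $i=3$. Put $K_i$ in standard position at a point where it touches a sphere that encloses it. Then $K_i$ lies in a ball $|p|^2\le 2R\langle p,n\rangle$, where $n$ is a unit vector in the $yz$-plane. Hence $\langle v_i,n\rangle\ge 1/(2R)$. Shrinking $K_i$ makes $R$ small and $|v_i|$ large. A rotation about the $x$-axis then gives $b_i=b$, with $a_2>m+1$ or $a_3<-m-1$, respectively. Let
$$B_i=\{p\in\R^3\ :\ |p|^2\le4R\langle p,n\rangle\}.$$
If $R<1/4$, then by \eqref{near} both $K_i$ and $K_i^*$ lie in $\{o\}\cup\Int B_i$. Take $R$ so small that also $B_i\subset\Int U_{i-1}$ and $1/(4R)>|v_j|+1$ for $j<i$. By \eqref{near}, $B_i$ then meets $K_j\cup K_j^*$ only at $o$ for $j<i$. Choose a ball $U_i\subset U_{i-1}$, smaller than $B_i$, in which $K_i$ and $K_i^*$ form one common arc as above.

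For $p\ne o$ we have $y>m|p|^2$ on $K_2^*$ and $y<-m|p|^2$ on $K_3^*$. This gives Conclusion~2.

For Conclusion~1, note that every sufficiently negative value of $a_3$ can be obtained by the choice of the scale of $K_3$. Scaling by $\lambda$ divides $v_3$ by $\lambda$ and $w_3$ by $\lambda^2$, and a rotation about the $x$-axis turns both vectors. Therefore
$$c_3=\sqrt{a_3^2+b^2}\,(\alpha b+\beta a_3)$$
with constants $\alpha$ and $\beta$. On any half-line this function of $a_3$ is either identically zero or not affine. Since $c_1\neq0$, its graph is not contained in the line through $(a_1,c_1)$ and $(a_2,c_2)$. Choose the scale accordingly.

Finally, consider the 3-cells
$$Q_1=S^3-\Int U_1,\qquad Q_2=B_2-\Int U_2,\qquad Q_3=B_3-\Int U_3.$$
By (D), a homeomorphism supported in $Q_i$ takes $K_i$ onto $K_i^*$. For $j\ne i$, the cell $Q_i$ misses $K_j\cup K_j^*$. By compactness, $g_i(Q_i)$ misses $g_j(K_j\cup K_j^*)$ if the motions are small. Thus the three curves can be replaced one at a time, which proves Conclusion~3.
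\end{proof}

\begin{lemma}\label{move}
Let $K$ be a $C^3$ curve in standard position with $a\ne0$. Let
$$Y=aX^2+p_1X+p_0,\qquad Z=cX^3+q_2X^2+q_1X+q_0,$$
with arbitrary lower coefficients. There are rigid motions $g_h$, tending to the identity as $h\to0^+$, such that $g_h$ takes the point of $K$ near $o$ with first coordinate $hX$ to a point $(x,y,z)$ with
$$x=hX+O(h^3),\qquad y=h^2Y(X)+o(h^2),\qquad z-bx^2=h^3Z(X)+o(h^3),$$
uniformly for bounded $X$.
\end{lemma}

\begin{proof}
Rotate by the angle $hq_2/a$ in the $yz$-plane, by $hp_1$ in the $xy$-plane, and by $h^2q_1$ in the $xz$-plane. Then translate by $(0,h^2p_0,h^3q_0)$. A point with $x=O(h)$ and $y,z=O(h^2)$ goes to $(x',y',z')$, where
$$
\begin{array}{rcl}
x'&=&x+O(h^3),\\
y'&=&y+hp_1x+h^2p_0+O(h^3),\\
z'&=&z+h(q_2/a)y+h^2q_1x+h^3q_0+O(h^4).
\end{array}
$$
Substitute $x=hX$, $y=ax^2+O(h^3)$ and $z=bx^2+cx^3+o(h^3)$, and note that $x'^2=x^2+O(h^4)$.
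\end{proof}

\begin{thm}\label{smooth}
If $K_1,K_2,K_3$ are unknots of class $C^3$, not all circles, then there are similarities $g_1,g_2,g_3$ such that the curves $g_i(K_i)$ form the Borromean rings.
\end{thm}

\begin{proof}
Place the curves as in Lemma~\ref{place}. Define $k$ and $l$ by $c_i=ka_i+l$ for $i=2,3$. Then $e=c_1-ka_1-l$ is not zero. Let
$$
\begin{array}{ll}
Y_1=a_1X^2,& Z_1=kXY_1+lX^3+e(X^3-4X),\\
Y_2=Y_1+(a_2-a_1)(X+3)(X-1),& Z_2=kXY_2+lX^3-e,\\
Y_3=Y_1+(a_3-a_1)(X+1)(X-3),& Z_3=kXY_3+lX^3+e.
\end{array}
$$
The coefficient of $X^2$ in $Y_i$ is $a_i$, and that of $X^3$ in $Z_i$ is $c_i$. Let $g_i$ be the motions given by Lemma~\ref{move}, with a common small $h$.

The difference $Y_2-Y_3$ is positive at $\pm3$ and negative at $\pm1$. Its zeros are therefore some $r\in(-3,-1)$ and $s\in(1,3)$. The six points where $Y_i=Y_j$ are as follows:
$$
\begin{array}{c|cccccc}
X&-3&r&-1&1&s&3\\ \hline
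(i,j)&(2,1)&(3,2)&(1,3)&(2,1)&(3,2)&(1,3)\\
(Z_i-Z_j)/e&14&2&2&2&2&14
\end{array}
$$

For small $h$, the projections of the curves $g_i(K_i^*)$ are simple closed curves. Outside a fixed small neighborhood of $o$ they are disjoint. Inside it they are graphs of functions $\phi_i(x)$ with $\phi_3''<\phi_1''<\phi_2''$, so any two of them meet at most twice. By Lemma~\ref{move}, there are exactly six crossings. They occur in the order shown in the table, and the differences of heights have the signs of $Z_i-Z_j$.

Thus for $e>0$ the second curve passes over the first, the third over the second, and the first over the third. For $e<0$ all crossings are reversed. In both cases the diagram is the closure of an alternating braid $(\sigma_1^{\pm1}\sigma_2^{\mp1})^3$. Hence the curves $g_i(K_i^*)$ form the Borromean rings, and by Lemma~\ref{place} so do the curves $g_i(K_i)$.
\end{proof}

\section{Some piecewise circular unknots}

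The first lemma attaches one petal $O$ to an unknot $C$. The small ball $E$ in it is called the {\em joint}.

\begin{lemma}\label{petal}
Let $C$ be a piecewise circular unknot. Let $V$ be a ball that meets $C$ in a single point $p$, not a corner, and let $O$ be a great circle of $\partial V$ through $p$. Let $N$ be a neighborhood of $V$ and let $\delta>0$. For every sufficiently small ball $E$ centered at $p$, there is a homeomorphism $g$ supported in $N$ such that
\begin{enumerate}
\item $C'=g(C)$ is piecewise circular, meets $E$, and $C'-E=(C\cup O)-E$,
\item $\diam g^{-1}(2E)<\delta$,
\item if a circle $A$ misses $E$ and $A\cup C'$ is a trivial link, then $\lk(A,O)=0$ and $A\cup C$ is a trivial link,
\item if two circles miss $E$ and catch $C'$, then they catch $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q\subset N$ be a ball concentric with $V$ and slightly larger, so that $Q\cap C$ is one round arc. Assume that $2E\subset\Int Q$. By a small isotopy inside $E$, push $C$ off $V$ to get a piecewise circular unknot $D$. Join $D$ to $O$ by a thin band in $\Int E$ that has polygonal sides and meets $D\cup V$ only in its two ends. Let $D_n$ be the band sum of $D$ and $O$ after $n$ right-handed full twists are put in the band. Orient $D$ and $O$ consistently with $D_n$.

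The band and either of the two hemispheres of $\partial V$ bounded by $O$ form a disk that meets $D$ in one boundary arc. The curve $D_n$ is obtained by moving this arc across the disk. Therefore:

\medskip

\noindent$(*)$ {\em For either hemisphere $H$, there is an isotopy taking $C$ to $D_n$ that is supported in an arbitrarily small neighborhood of $E\cup H$.}

\medskip

For an oriented circle $A$ that misses $C\cup O\cup E$, let $\beta_n(A)$ be the coefficient of $z^3$ in $\nabla(A\cup D_n)$. (When the linking number is zero, this is the Sato--Levine invariant up to sign.) The link $A\cup D_0$ consists of a bounded number of round arcs, and in a generic projection two round arcs cross at most four times. So only finitely many link types occur, and $|\beta_0(A)|\le M$ for some integer $M$ independent of $A$.

The curves $D_{n+1}$ and $D_n$ differ by a crossing change between the sides of the band. Smoothing this crossing cuts the band and leaves $D\cup O$. Since $\lk(D,O)=0$, fact (C) gives
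$$\beta_n(A)=\beta_0(A)\pm n\lk(A,D)\lk(A,O).$$
Let $C'=D_{M+1}$.

Suppose that $A$ is as in Conclusion~3. Then $\beta_{M+1}(A)=0$ and $\lk(A,D)+\lk(A,O)=\lk(A,C')=0$. Hence $(M+1)\lk(A,O)^2\le M$, and $\lk(A,O)=0$. A circle that misses $O$ and meets both hemispheres crosses each of them exactly once, and so it links $O$. Thus $A$ misses one of the hemispheres. By $(*)$, the links $A\cup C$ and $A\cup C'$ are equivalent. This proves Conclusion~3.

Suppose that $A$ and $B$ miss $E$ and catch $C'$. By Conclusion~3, the links $A\cup C$ and $B\cup C$ are trivial, and the circles $A,B,O$ have pairwise linking numbers zero. By (A), $O$ is null-homotopic in the complement of $A\cup B$. So $C'$ is homotopic in this complement to $D$, and hence to $C$. This proves Conclusion~4.

It remains to choose $g$. By $(*)$, a homeomorphism $g_0$ supported in $Q$ takes $C$ onto $C'$. The pair $(Q,Q\cap C)$ is homeomorphic to a ball with a diameter. A radial contraction in this model gives a homeomorphism $f$, supported in $Q$ and preserving $C$, that takes the compact set $g_0^{-1}(2E)\subset\Int Q$ to a set of diameter less than $\delta$. Put $g=g_0f^{-1}$.
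\end{proof}

The next lemma provides places for the petals.

\begin{lemma}\label{targets}
Let $\mathcal A$ be the family of all circles and lines of curvature at most $\kappa$ that meet a given compact set. Suppose that every member of $\mathcal A$ meets an open set $G$. Then there are finitely many disjoint balls in $G$, as small as desired, each with a marked great circle, such that every member of $\mathcal A$ has linking number $\pm1$ with a marked circle.
\end{lemma}

\begin{proof}
The family $\mathcal A$ is compact, and meeting an open set is an open condition. So some compact set $F\subset G$ meets every member of $\mathcal A$. Choose $d>0$ so that the $3d$-neighborhood of $F$ lies in $G$.

For a small $t>0$, let $\Lambda$ be the set of points of the lattice $t{\mathbb Z}^3$ within $2d$ of $F$. To each point of $\Lambda$ assign a number in $[0,1]$ and one of the three coordinate directions, all uniformly and independently at random. Call a point {\em selected\/} if its number exceeds those of all other points of $\Lambda$ at distance at most $20t$. The balls of radius $10t$ about the selected points are disjoint and lie in $G$. On each of them mark the great circle perpendicular to the assigned direction.

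Let $\sigma$ be a segment with lattice endpoints, of length at least $t^{2/3}$, that lies within $d$ of $F$. Fix a coordinate direction in which $\sigma$ has its largest component. There are at least $t^{-1/3}/50$ points of $\Lambda$ within $t$ of $\sigma$ that are more than $40t$ apart. Each is selected and receives this direction with probability at least $1/(3\cdot41^3)$, and these events are independent. The probability that none of them occurs is at most $\exp(-\gamma t^{-1/3})$ for a constant $\gamma>0$. There are $O(t^{-6})$ such segments. Hence for small $t$ we can fix an outcome in which one of these events occurs for every $\sigma$.

Let $A\in\mathcal A$. Take an arc of $A$ of length $2t^{2/3}$ starting in $F$, and let $\sigma$ join lattice points nearest to its ends. The arc deviates from its chord by $O(t^{4/3})$. So $\sigma$ lies within $2t$ of the arc, and their directions differ by $O(t^{1/3})$, uniformly in $A$. It follows that $A$ passes within $3t$ of the center of a ball whose assigned direction is the one fixed for $\sigma$. Since $1/\sqrt3>1/2$, near this ball $A$ makes an angle greater than $30^\circ$ with the plane of the marked circle. Therefore it crosses the plane within $9t$ of the center. Its other intersection with the plane, if any, is at least $1/\kappa$ away from the first. The linking number is $\pm1$.
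\end{proof}

These two lemmas give the inductive step.

\begin{lemma}\label{step}
Let $C$ be a piecewise circular unknot, not a circle, guarded by $\mathcal E$. For every $\delta>0$ there are a compactly supported homeomorphism $g$ of $\R^3$ and a family of balls $\mathcal E'$ such that
\begin{enumerate}
\item $C'=g(C)$ is piecewise circular, is not a circle, and is guarded by $\mathcal E'$,
\item for $E'\in\mathcal E'$, both $2E'$ and $g^{-1}(2E')$ have diameter less than $\delta$,
\item if $g(x)\ne x$, then $x$ and $g(x)$ lie in a common ball, which is either $2E$ for some $E\in\mathcal E$ or a ball of diameter less than $\delta$ centered on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each corner $q$ of $C$, let $E_q$ be the ball of radius $r$ about $q$. Take $r$ so small that the balls $4E_q$ are disjoint, none of them contains $C$, and $100r$ is less than $\delta$ and less than every radius in $\mathcal E$. By compactness there is an $\epsilon\in(0,r)$ with the following property:

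\medskip

\noindent$(**)$ {\em If $U$ is a ball of radius $2\epsilon$ with center outside the balls $E_q$, then $U\cap C$ is empty or equal to $U\cap S$ for some circle or line $S$.}

\medskip

Let $\mathcal A$ be the family of lines and of circles of diameter at least $\epsilon$ that meet $\frac32E$ for some $E\in\mathcal E$. Let
$$G=\Bigl(\bigcup_{E\in\mathcal E}\Int\tfrac74E\ \cup\ \bigcup_q\Int E_q\Bigr)-C.$$
Every $A\in\mathcal A$ meets $G$. This is clear if $A\cap C$ is finite. Otherwise $A\cap C$ contains a maximal arc. Since $C\ne A$, this arc ends at a corner $q$, and $A$ leaves $C$ inside $E_q$. Apply Lemma~\ref{targets}, with radii less than $r/10$, and call the resulting balls {\em targets}.

We join the center of each target to $C$ by a path. There are two cases.
\begin{enumerate}
\item[(a)] The center lies in some $3E_q$. Use the segment to $q$.
\item[(b)] The center lies in no $3E_q$, and so it lies in $\frac74E$ for some $E\in\mathcal E$. Follow the segment to a point of $C\cap E$. If it reaches a sphere $\partial(3E_q)$, continue along that sphere to $C$ instead.
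\end{enumerate}
Lead the paths around the targets and put them in general position, staying within $r/2$ of the original paths. This gives disjoint polygonal arcs with obtuse angles, one for each target. Each arc starts perpendicularly to $C$ at a point that is not a corner, and ends perpendicularly to its target at a point of the marked circle. Elsewhere it misses $C$ and all targets.

Replace each arc by a chain of small balls. Put balls of one small radius at its interior vertices, and fill the rest of each edge with consecutively tangent balls of at most this radius centered on the edge. Together with the target we get balls $V_1,\ldots,V_k$ such that $V_1$ touches $C$ at a point $p_1$, and $V_i$ touches $V_{i-1}$ at a point $p_i$ for $i>1$. There are no other intersections among $C$ and the balls of all the chains. For $i<k$, let $O_i$ be a great circle of $\partial V_i$ through $p_i$ and $p_{i+1}$. Let $O_k$ be the marked circle of the target $V_k$.

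Choose disjoint neighborhoods of the chains. In Case (a) the neighborhood is taken inside $4E_q$. In Case (b) it is taken inside $2E$ and disjoint from all the balls $2E_q$.

Now attach the petals $O_1,\ldots,O_k$ of each chain in turn by Lemma~\ref{petal}. Take each joint $J$ so small that $\diam 2J<\delta$ and that $2J$ misses the corners of $C$ and all balls still to be attached. Support each homeomorphism in the neighborhood of its chain, away from the balls $2J$ of the earlier joints. Let $g$ be the composition of these homeomorphisms, and let $\mathcal E'$ consist of the joints and the balls $E_q$. Each of these balls meets $C'$. The corners of $C$ remain corners of $C'$, so $C'$ is not a circle.

The choice of neighborhoods gives Conclusion~3 and shows that $g^{-1}(2E_q)\subset4E_q$. Let $J$ be a joint, let $f$ be the homeomorphism that creates it, and let $f_0$ be the composition of the earlier ones. The later ones fix $2J$, so $g^{-1}(2J)=f_0^{-1}(f^{-1}(2J))$. By Lemma~\ref{petal} and the uniform continuity of $f_0^{-1}$, we can choose $f$ so that this set has diameter less than $\delta$. This gives Conclusion~2.

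It remains to show that $\mathcal E'$ guards $C'$. Suppose that $A$ and $B$ catch $C'$ and miss all balls of $\mathcal E'$. Remove the petals in the reverse order. By Conclusions 3 and 4 of Lemma~\ref{petal}, the circles $A$ and $B$ catch $C$, and each has linking number zero with every petal. In particular, neither belongs to $\mathcal A$.

Since $\mathcal E$ guards $C$, we may assume that $A$ meets some $E\in\mathcal E$ at a point $x$. Then $\diam A<\epsilon$. Let $U$ be the ball of radius $2\epsilon$ about $x$, so that $A\subset\Int\frac12U$. Property $(**)$ applies to $U$, since $A$ misses the balls $E_q$.

Suppose that $B$ misses $\frac12U$. The set $C\cap\Int\frac12U$ is empty or one round arc, and $\lk(A,C)=0$. Hence $A$ is null-homotopic in $\frac12U-C$, and so in the complement of $B\cup C$. This is impossible.

Suppose that $B$ meets $\frac12U$. Since $\frac12U\subset\frac32E$, we have $\diam B<\epsilon$. Thus $A\cup B\subset\Int U$. If $C$ misses $\Int U$, then it is null-homotopic in the complement of $A\cup B$. Otherwise $C$ is homotopic in this complement to the circle or line $S$ of $(**)$, because the two agree in $U$ and $S^3-\Int U$ is simply connected. The link $A\cup B\cup S$ then has linking numbers zero and is trivial by (A). In both cases $A\cup B\cup C$ is homotopically trivial, a contradiction.
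\end{proof}

\section{A tame counterexample}

Let $\epsilon_j=2^{-j}/100$, and let $C_0$ be a unit circle. Let $O$ be a coplanar unit circle externally tangent to $C_0$. Attach $O$ to $C_0$ by Lemma~\ref{petal}, with a homeomorphism $h_1$ and a joint $E$. No two circles catch $C_0$, so $\mathcal E_1=\{E\}$ guards $C_1=h_1(C_0)$. We may assume that the following holds for $j=1$:
\begin{equation}\label{small}
\diam 2E<\epsilon_j\quad\text{and}\quad \diam h_j^{-1}(2E)<\epsilon_j\qquad\text{for all }E\in\mathcal E_j.
\end{equation}

Given $h_j$ and $\mathcal E_j$, choose $\delta<\epsilon_{j+1}$ so that $h_j^{-1}$ takes sets of diameter less than $\delta$ to sets of diameter less than $\epsilon_{j+1}$. Apply Lemma~\ref{step} to $C_j=h_j(C_0)$ to obtain $g_j$ and $\mathcal E_{j+1}$, and put $h_{j+1}=g_jh_j$. Then $\mathcal E_{j+1}$ guards $C_{j+1}$, and \eqref{small} holds for $j+1$.

\begin{thm}\label{example}
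The maps $h_j$ converge to a homeomorphism $h$ of $\R^3$. The unknot $K=h(C_0)$ is not a circle, and no two circles form the Borromean rings with $K$.
\end{thm}

\begin{proof}
By \eqref{small}, the choice of $\delta$, and Conclusion~3 of Lemma~\ref{step},
$$|h_{j+1}-h_j|<\epsilon_j\qquad\text{and}\qquad |h_{j+1}^{-1}-h_j^{-1}|<\epsilon_j$$
everywhere, and $g_j$ moves only points within $\epsilon_j$ of $C_j$. Hence $h_j$ and $h_j^{-1}$ converge uniformly to continuous maps, which are inverse to each other. Thus $h$ is a homeomorphism and $K$ is an unknot. It lies within Hausdorff distance $1/50$ of $C_0\cup O$, so it is not a circle.

Suppose that circles $A$ and $B$ form the Borromean rings with $K$. The set $A\cup B$ has positive distance from $K$. So there is a $j$ such that, for all $k\ge j$, its distance from $C_k$ exceeds $\epsilon_k$. Every $g_k$ with $k\ge j$ then fixes $A\cup B$ pointwise, and so does $hh_j^{-1}$. This homeomorphism takes $C_j$ onto $K$. Therefore $A$ and $B$ form the Borromean rings with $C_j$, and they catch $C_j$. But the balls of $\mathcal E_j$ lie within $\epsilon_j$ of $C_j$, so $A\cup B$ misses all of them. This is impossible, since $\mathcal E_j$ guards $C_j$.
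\end{proof}

Similarities take circles to circles. Hence $K$ and two circles cannot be arranged into the Borromean rings, even with scaling.

\medskip

\noindent{\bf Remark.} If the first petal is small and the numbers $\epsilon_j$ are much smaller, then the same construction gives a counterexample arbitrarily close to a circle.

\medskip

The two theorems leave the following questions open:

\begin{enumerate}
\item Does Theorem~\ref{smooth} hold for unknots of class $C^1$? Does it hold for unknots of finite length?

\item Is there a counterexample, with scaling allowed, in which none of the three curves is a circle?
\end{enumerate}

\end{document}
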